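\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\RR{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{On the number of podes of entropy maximizing graphons\\ with edge and star constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is concerned with the graphons of maximal entropy among those with prescribed densities of edges and $k$-stars, which describe typical large graphs under these two constraints. Such maximizers are known to be step functions, and in all cases solved so far they have at most two parts, called podes. We prove that there are never more than five podes, for every $k$ and at every interior point of the feasible region. The proof passes to entropy variables, exchanges mass between the podes, and uses total positivity to count the unstable directions.
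Moreover, we show that two podes do not suffice. For all sufficiently large $k$ there is an open set of constraints on which every maximizer has exactly three podes. We identify these podes and the leading order of the entropy as $k\to\infty$.
\end{abstract}

\section{Introduction}
Large dense graphs with prescribed subgraph densities have been studied intensively as a model for the emergence of phases (cf. e.g. \cite{KRRS1,KRRS2,KRRS3,RS1}), alongside the related exponential random graph models (cf. \cite{CD}). By the large deviation principle of \cite{CV}, their typical structure is described by a variational problem for graphons, i.e. symmetric measurable functions $g:[0,1]^2\to[0,1]$ (cf. \cite{Lovasz}). The functional to be maximized is, up to normalization, the entropy
\begin{equation}
S(g)=\iint H(g(x,y))\,dx\,dy,\qquad H(p)=-p\log p-(1-p)\log(1-p).
\end{equation}
Writing $d_g(x)=\int g(x,y)\,dy$ for the degree, the densities of edges and of $k$-stars, $k\ge2$, are
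\begin{equation}
E(g)=\int d_g\,dx,\qquad T_k(g)=\int d_g^{\,k}\,dx .
\end{equation}
The edge--$k$-star model is the problem
\begin{equation}\label{eq:problem}
s_k(\eps,\tau)=\max_{g\in\A}S(g),\qquad \A=\{g:\ E(g)=\eps,\ T_k(g)=\tau\}.
\end{equation}
The set $\A$ is nonempty exactly for $\eps^k\le\tau\le\tau_k^*(\eps)$, with an upper boundary $\tau_k^*$ that was determined in \cite{AK,RW}.

Kenyon, Radin, Ren and Sadun \cite{KRRS1} proved that the maximizers of \eqref{eq:problem} are multipodal: the vertices split into finitely many classes, the podes, and the graphon is constant on each product of two classes. Much less is known about the number of podes. The simulations for $k=2$ in \cite{KRRS1} produce two podes throughout the interior of the feasible region. Bipodality has been proved slightly above the Erd\H{o}s--R\'enyi curve $\tau=\eps^k$, for every $k$ and all but finitely many $\eps$ (cf. \cite{KRRS2}, and \cite{RS2} for further results on $k=2$). The upper boundary is attained by a clique or the complement of a clique, which are bipodal as well. More complicated maximizers do occur in the edge--triangle model below its Erd\H{o}s--R\'enyi curve (cf. \cite{DS,KRRS3,NRS}). For the edge--$k$-star model, to our knowledge, it has remained open whether two podes always suffice, and even whether the number of podes is bounded uniformly in $k$ and in the constraints. In this paper we answer the first question in the negative and the second in the affirmative.

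\subsection{Connection to an interaction energy}
To see what limits the number of podes, let
\begin{equation}
\sigma(z)=\frac{e^z}{1+e^z},\qquad \omega(z)=\log(1+e^z)=\max_{0\le p\le1}\big(H(p)+zp\big).
\end{equation}
A maximizer has the form $g(x,y)=\sigma(a(x)+a(y))$, familiar from graphs with a given degree sequence (cf. \cite{CDS,KRRS1}). We call $a$ the entropy variable. Its distribution $\mu$ turns out to be a critical point of an interaction energy
\begin{equation}\label{eq:energy}
\mathcal{E}(\mu)=\frac12\iint\omega(a+a')\,d\mu(a)\,d\mu(a')-\int V\,d\mu ,
\end{equation}
and the podes are the points of the support of $\mu$. The support of an optimal measure is commonly analysed by exchanging mass between small pieces of it (cf. e.g. \cite{BCLR,BBP,CFP}). For \eqref{eq:energy} the two constraints can block at most two directions of strict convexity, whereas six points in the support always provide three.

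The third pode has a different origin. For large $k$ and $\eps$ close to one, a large star density requires the missing edges to touch few vertices. One way to achieve this is to place them in a small clique, which yields no entropy. Another is to let them join a still smaller set of vertices to all the others, which does yield entropy. In a suitable scaling the maximizer uses both mechanisms, and it is strictly better to assign them to different vertices.

\subsection{Organization of the paper}
In Section \ref{sec:max} we derive the first and second variation of \eqref{eq:problem} and deduce that a maximizer has at most five podes (Theorem \ref{thm:five}). In Section \ref{sec:asym} we study the scaling $1-\eps\sim k^{-2}$, $1-\tau\sim k^{-1}$ and exhibit an open region in which every maximizer has exactly three podes (Theorem \ref{thm:three}). Apart from standard facts about graphons and determinants, the only result we import is the extremal inequality of \cite{RW}. Section \ref{sec:outlook} describes what our arguments leave undecided.

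\section{Maximizers of the Entropy Functional}\label{sec:max}
Throughout this section $k\ge2$ and $0<\eps<1$ are fixed.

\begin{definition}[Podes]
A graphon $g$ has $M$ podes if $[0,1]$ can be partitioned into sets $X_1,\dots,X_M$ of positive measure such that $g$ is a.e. constant on each $X_i\times X_j$, and $M$ is the least number with this property.
\end{definition}

\subsection{Existence of Maximizers}
Let us first recall the description of the upper boundary, which for $k=2$ goes back to \cite{AK}.

\begin{thm}[\cite{RW}]\label{thm:RW}
The maximum of $T_k(g)$ among all graphons with $E(g)=\eps$ is
\[
\tau_k^*(\eps)=\max\big\{\eps^{(k+1)/2},\ \eta+(1-\eta)\eta^k\big\},\qquad \eta=1-\sqrt{1-\eps}.
\]
\end{thm}

The space of graphons is compact in the cut metric, $E$ and $T_k$ are continuous, and $S$ is upper semicontinuous (cf. \cite{CV,Lovasz}). Hence \eqref{eq:problem} has a maximizer whenever $\A$ is nonempty. For $\tau=\eps^k$ it is the constant $\eps$, by strict concavity of $H$. The star constraint can be relaxed to an inequality.

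\begin{lemma}[Relaxation]\label{lem:relax}
If $E(g)=\eps$ and $T_k(g)\ge\tau\ge\eps^k$, then $S(g)\le s_k(\eps,\tau)$, with strict inequality if $T_k(g)>\tau$. In particular $s_k(\eps,\tau)>0$ for $\eps^k\le\tau<\tau_k^*(\eps)$.
\end{lemma}
\begin{proof}
Only the case $T_k(g)>\tau$ needs an argument. Then $g$ is not constant, so $S(g)<H(\eps)$. By continuity $g_\theta=(1-\theta)g+\theta\eps$ belongs to $\A$ for some $\theta\in(0,1]$, and $S(g_\theta)\ge(1-\theta)S(g)+\theta H(\eps)>S(g)$.
\end{proof}

\subsection{First and Second Variation}
The Euler--Lagrange equation below appears in \cite{KRRS1}. We include a proof, since we need the multipliers at every interior point, together with the sign of $\beta$.

\begin{prop}[First Variation]\label{prop:first}
Let $\eps^k<\tau<\tau_k^*(\eps)$ and let $g$ be a maximizer of \eqref{eq:problem}. Then there are $\alpha\in\RR$ and $\beta>0$ such that, almost everywhere,
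\begin{equation}\label{eq:EL}
g(x,y)=\sigma(a(x)+a(y)),\qquad a=\alpha+\beta d_g^{\,k-1}.
\end{equation}
\end{prop}
\begin{proof}
Put $\psi=d_g^{\,k-1}$, which is not constant because $\tau>\eps^k$, and
\[
P(g')=\iint g'(x,y)\big(\psi(x)+\psi(y)\big)\,dx\,dy .
\]
By convexity $T_k(g')\ge\tau+\frac k2(P(g')-P(g))$. Thus Lemma \ref{lem:relax} shows that $g$ maximizes $S$ among all graphons with $E(g')=\eps$ and $P(g')=P(g)$.

We claim that some graphon $g'$ satisfies $E(g')=\eps$ and $P(g')>P(g)$. Assume not. By the bathtub principle there is then $\lambda$ such that $\psi(x)+\psi(y)=\lambda$ a.e. on $Z=\{0<g<1\}$. We have $|Z|>0$ since $S(g)>0$, and $|Z|<1$ since $\psi$ is not constant.

Choose $\gamma>0$ so small that, with $Z_\gamma=\{\gamma<g<1-\gamma\}$, the set of those $x$ whose section of $Z_\gamma$ has measure larger than $\gamma$ has positive measure. In this set pick three disjoint subsets of positive measure and of total measure less than $\gamma$. For $f$ in the span of their indicator functions put
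\[
v(x,y)=(f(x)+f(y))\,1_{Z_\gamma}(x,y).
\]
The map $f\mapsto v$ is injective, so we can choose $v\ne0$ with $\iint v=\iint H'(g)v=0$. The degree $d_v=\int v(\cdot,y)\,dy$ does not vanish identically, because $\int d_vf=\frac12\iint v^2$, and it is zero where $d_g=0$. Moreover $\int\psi d_v=\frac\lambda2\iint v=0$. Hence there are $c,C>0$ such that for small $t>0$
\[
T_k(g+tv)\ge\tau+ct^2,\qquad S(g+tv)\ge S(g)-Ct^2 .
\]
Let $\theta=ct^2/k$ and $\tilde g=(1-\theta)(g+tv)+\theta\eps$. Then $E(\tilde g)=\eps$ and $T_k(\tilde g)\ge\tau$. Using concavity of $H$ on $Z$, and $g+tv\in\{0,1\}$ outside $Z$, we obtain
\[
S(\tilde g)\ge S(g)-Ct^2-\theta\log2+(1-|Z|)\min\{H(\theta\eps),H(\theta(1-\eps))\}.
\]
The last term is of order $t^2\log(1/t)$. So $S(\tilde g)>S(g)$ for small $t$, in contradiction to Lemma \ref{lem:relax}. This proves the claim.

For the constant graphon, Chebyshev's inequality gives $P(\eps)=2\eps\int\psi<2\int d_g\psi=P(g)$. Since also the edge densities $0$ and $1$ occur, $(\eps,P(g))$ is an interior point of the convex set of values of $(E,P)$. The supremum of $S$ at given $(E,P)$ is a bounded concave function on this set, and so it has a supergradient $(-2\alpha,-\beta)$ at that point. This means that $g$ maximizes $S+2\alpha E+\beta P$ among all graphons. Maximizing the integrand pointwise yields \eqref{eq:EL}.

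Finally, if $\beta\le0$, then $d_g(x)<d_g(x')$ would imply $a(x)\ge a(x')$ and hence $d_g(x)\ge d_g(x')$. This is impossible, as $d_g$ is not constant.
\end{proof}

Let $\mu$ be the distribution of $a$. It has compact support and is not a Dirac mass. By \eqref{eq:EL}, if its support is finite, then its cardinality is the number of podes of $g$. We set
\[
d(a)=\int\sigma(a+a')\,d\mu(a'),\qquad h(d)=\alpha d+\frac\beta kd^k,
\]
so that $h$ is convex on $[0,1]$ and $h'(d(a))=a$ on the support of $\mu$. There we define the potential in \eqref{eq:energy} by
\[
V(a)=a\,d(a)-h(d(a))=\beta\Big(1-\frac1k\Big)d(a)^k .
\]
Next we vary the sizes of the podes. First order conditions of this kind are also used in \cite{KRRS3}.

\begin{prop}[Second Variation]\label{prop:second}
In the situation of Proposition \ref{prop:first},
\begin{equation}\label{eq:tie}
a\mapsto\int\omega(a+a')\,d\mu(a')-V(a)\quad\text{is constant on the support of }\mu .
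\end{equation}
Furthermore, the quadratic form
\[
Q(f)=\iint\omega(a+a')f(a)f(a')\,d\mu(a)\,d\mu(a')
\]
is nonpositive on a subspace of codimension at most two of $\{f\in L^\infty(\mu):\int f\,d\mu=0\}$.
\end{prop}
\begin{proof}
Let $f$ be bounded with mean zero. For small $t,p,q$ consider the probability measure $\mu_t=(1+tf)\mu$ and the kernel
\[
\kappa(a,a')=\sigma\big(p+(1+q)(a+a')\big).
\]
Composing $\kappa$ with the quantile function of $\mu_t$ in both variables defines a graphon. Its values of $E$, $T_k$ and $S$ depend smoothly on $(t,p,q)$ and agree with those of $g$ at the origin.

Since $\beta\ne0$, prescribing $E$ and $T_k$ is equivalent to prescribing $E$ and $2(\alpha E+\beta T_k/k)$. The Jacobian of the latter pair with respect to $(p,q)$ at the origin is the Gram matrix of the functions $1$ and $a+a'$ for the measure $\sigma'(a+a')\,d\mu\,d\mu$. It is invertible, because $\mu$ is not a Dirac mass. The implicit function theorem gives smooth functions $p(t),q(t)$, vanishing at $t=0$, for which our graphon $g_t$ lies in $\A$. The vector $(p'(0),q'(0))$ depends linearly on $f$.

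Let $d_t(a)=\int\kappa(a,a')\,d\mu_t(a')$. Convexity of $h$ gives $h(d_t(a))\ge a\,d_t(a)-V(a)$. We also have $H(\sigma(z'))+z\sigma(z')=\omega(z)+O(|z-z'|^2)$. Therefore
\begin{align*}
\frac12S(g_t)+\alpha\eps+\frac\beta k\tau
&=\frac12\iint H(\kappa)\,d\mu_t\,d\mu_t+\int h(d_t)\,d\mu_t\\
&\ge\frac12\iint\big(H(\kappa)+(a+a')\kappa\big)\,d\mu_t\,d\mu_t-\int V\,d\mu_t\\
&=\mathcal{E}(\mu_t)+O(p(t)^2+q(t)^2),
\end{align*}
with equality at $t=0$. As $S(g_t)\le S(g)$, we conclude
\[
t\int\Big(\int\omega(a+a')\,d\mu(a')-V(a)\Big)f(a)\,d\mu(a)+\frac{t^2}2Q(f)\le C\big(p(t)^2+q(t)^2\big)
\]
for both signs of $t$. The right-hand side is $O(t^2)$, so the linear term vanishes for every $f$. This gives \eqref{eq:tie}, by continuity of the function involved. On the subspace $p'(0)=q'(0)=0$ the right-hand side is $O(t^4)$, and thus $Q(f)\le0$.
\end{proof}

\subsection{Structure of Entropy Maximizers}
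The number of positive directions of $Q$ is computed by a classical argument from the theory of total positivity (cf. \cite{Karlin}).

\begin{lemma}\label{lem:sign}
Let $a_1<\dots<a_6$. The form $\sum_{i,j}\omega(a_i+a_j)\nu_i\nu_j$ is positive definite on a three-dimensional subspace of $\{\nu\in\RR^6:\sum_i\nu_i=0\}$.
\end{lemma}
\begin{proof}
Put $I_i=(a_i,a_{i+1})$. In the basis of differences of consecutive unit vectors the form has the symmetric $5\times5$ matrix $G_{ij}=\int_{I_i}\int_{I_j}\sigma'(a+a')\,da'\,da$. From
\[
\sigma'(a+a')=\frac{e^{a-a'}}{(e^a+e^{-a'})^2}=e^{a-a'}\int_0^\infty\exp(-re^a)\exp(-re^{-a'})\,r\,dr
\]
we get $G_{ij}=\int_0^\infty\varphi_i(r)\tilde\varphi_j(r)\,r\,dr$, where
\[
\varphi_i(r)=\int_{I_i}e^a\exp(-re^a)\,da,\qquad\tilde\varphi_j(r)=\int_{I_j}e^{-a}\exp(-re^{-a})\,da .
\]
By the Cauchy--Binet formula for integrals, the leading principal minor of order $n$ equals
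\[
\int_{0<r_1<\dots<r_n}\det(\varphi_i(r_l))\,\det(\tilde\varphi_j(r_l))\,r_1\cdots r_n\,dr .
\]
Recall that $\det(e^{v_ir_l})>0$ for strictly increasing sequences $(v_i)$ and $(r_l)$. The function $-e^{-a}$ is increasing and $-e^a$ is decreasing. Hence the second determinant is positive and the first has the sign $(-1)^{n(n-1)/2}$. The five leading minors thus have the signs $+,-,-,+,+$. The pivots of $G$ have the signs $+,-,+,-,+$, so $G$ has three positive eigenvalues.
\end{proof}

\begin{thm}[Uniform Bound]\label{thm:five}
Let $k\ge2$, $0<\eps<1$ and $\eps^k\le\tau<\tau_k^*(\eps)$. Then every maximizer of \eqref{eq:problem} has at most five podes.
\end{thm}
\begin{proof}
We may assume $\tau>\eps^k$. Suppose that the support of $\mu$ contains points $a_1<\dots<a_6$, and let $J_i$ be small disjoint open intervals around them. For $f=\sum_i\nu_i1_{J_i}/\mu(J_i)$, the form $Q(f)$ converges to that of Lemma \ref{lem:sign} as the intervals shrink. Hence $Q$ is positive definite on a three-dimensional space of bounded functions with mean zero. Such a space meets every subspace of codimension at most two nontrivially, which contradicts Proposition \ref{prop:second}.
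\end{proof}

\section{Asymptotics as $k\to\infty$}\label{sec:asym}
We now consider constraints of the form
\begin{equation}\label{eq:scaling}
\eps=1-\frac\xi{k^2},\qquad\tau=1-\frac\ell k,
\end{equation}
and work with the complement $W=1-g$, which has the same entropy and the same podes as $g$. With
\[
L_r(W)=\int\big(1-(1-d_W)^r\big)\,dx
\]
the constraints read $k^2E(W)=\xi$ and $kL_k(W)=\ell$. Theorem \ref{thm:RW} states that for every integer $r\ge2$ and every graphon $W$ with $E(W)=\delta$
\begin{equation}\label{eq:RW}
L_r(W)\ge\min\Big\{1-(1-\delta)^{(r+1)/2},\ \sqrt\delta\big(1-(1-\sqrt\delta)^r\big)\Big\},
\end{equation}
and that this bound is attained. We introduce
\[
c(u)=u(1-e^{-u}),\qquad\phi(u)=u^2-2c(u)=u\,(u-2+2e^{-u}).
\]
The function $c$ is strictly increasing on $[0,\infty)$. The last bracket is convex and vanishes at $0$ and at one point $u_0\approx1.59$. Hence $\phi\le0$ on $[0,u_0]$, while $\phi>0$ and $\phi'>0$ on $(u_0,\infty)$. Our region is the nonempty open set
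\begin{equation}
\W=\Big\{(\xi,\ell):\ \xi>0,\ c(\sqrt\xi)<\ell<\frac\xi2\Big\}.
\end{equation}
For $(\xi,\ell)\in\W$ we have $0<\xi-2\ell<\phi(\sqrt\xi)$. So there is a unique $u\in(u_0,\sqrt\xi)$ with $\phi(u)=\xi-2\ell$, and we can write
\begin{equation}\label{eq:ub}
\xi=u^2+2b,\qquad\ell=c(u)+b,\qquad b>0 .
\end{equation}

\begin{thm}[Tripodal Phase]\label{thm:three}
For every compact set $K\subset\W$ there is $k_0$ with the following property. If $k\ge k_0$ and $(\xi,\ell)\in K$, then the constraints \eqref{eq:scaling} satisfy $\eps^k<\tau<\tau_k^*(\eps)$, and every maximizer of \eqref{eq:problem} has exactly three podes.

Moreover, let $(\xi_k,\ell_k)\to(\xi,\ell)\in\W$, let $(\eps_k,\tau_k)$ be the corresponding constraints, and let $u,b$ be given by \eqref{eq:ub}. Then
\begin{equation}\label{eq:entropy}
\lim_{k\to\infty}\frac{k^2}{\log k}\,s_k(\eps_k,\tau_k)=2b .
\end{equation}
The podes of any sequence of maximizers can be labelled so that their measures $\mu_i$ and their degrees $D_i$ in the complement satisfy
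\[
(\mu_1,kD_1)\to(1,0),\qquad(k\mu_2,kD_2)\to(u,u),\qquad(k\mu_3,kD_3)\to(0,\infty).
\]
\end{thm}

Since $\eps^k=1-\xi/k+O(k^{-2})$ and $\tau_k^*(\eps)=1-c(\sqrt\xi)/k+o(1/k)$ uniformly on $K$, the constraints are interior for large $k$. By compactness of $K$, it remains to consider an arbitrary sequence $k\to\infty$ with $(\xi_k,\ell_k)\to(\xi,\ell)\in\W$ and with maximizers $g=1-W$, and to prove the assertions along a subsequence. We fix such a sequence for the rest of this section and mostly suppress the index $k$.

\subsection{A Lower Bound for the Entropy}
\begin{lemma}\label{lem:lower}
We have $\liminf k^2S(W)/\log k\ge2b$.
\end{lemma}
\begin{proof}
Fix $u'\in(u,\sqrt\xi)$ and put $b'=(\xi-u'^2)/2>0$. Split $[0,1]$ into sets $X_1,X_2,X_3$ with $|X_2|=u'/k$ and $|X_3|=1/(k\log k)$. Let $\tilde W=1$ on $X_2\times X_2$, let $\tilde W=p$ on $X_1\times X_3$ and $X_3\times X_1$, and let $\tilde W=0$ elsewhere. We choose $p$ such that $k^2E(\tilde W)=\xi_k$. Then $k^2|X_1||X_3|p\to b'$ and $p\sim b'k^{-1}\log k$. Estimating the contributions of $X_2$, $X_3$ and $X_1$ in turn,
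\[
kL_k(\tilde W)\le u'\Big(1-\Big(1-\frac{u'}k\Big)^k\Big)+\frac1{\log k}+k^2|X_1||X_3|p\ \longrightarrow\ c(u')+b'.
\]
The limit equals $(\xi-\phi(u'))/2$, which is less than $(\xi-\phi(u))/2=\ell$. Hence Lemma \ref{lem:relax} applies to $1-\tilde W$ for large $k$ and gives
\[
S(W)\ge S(\tilde W)\ge2|X_1||X_3|\,p\log\frac1p=(2b'+o(1))\frac{\log k}{k^2}.
\]
Now let $u'\downarrow u$.
\end{proof}

\subsection{Small Scale Structures}
By Theorem \ref{thm:five} we may assume that the number of podes is independent of $k$. Denote their measures by $\mu_i$, the values of $W$ by $W_{ij}\in(0,1)$, and the degrees by $D_i=\sum_j\mu_jW_{ij}$. Passing to a subsequence, all $W_{ij}$ converge and the limits
\[
y_i=\lim kD_i\in[0,\infty],\qquad s_i=\lim k\mu_i\in[0,\infty],\qquad m_{ij}=\lim k^2\mu_i\mu_jW_{ij}\in[0,\xi]
\]
exist. We put
\[
B=\{i:y_i=0\},\qquad U=\{i:y_i>0\},\qquad C=\{i\in U:s_i>0\},
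\]
and write $m_{IJ}=\sum_{i\in I,j\in J}m_{ij}$. Since $k^2\mu_iD_i\le\xi_k$, we have $s_i<\infty$ for $i\in U$, and $s_i=0$ if $y_i=\infty$. In particular $B$ is nonempty, and its podes have total measure $1-O(1/k)$.

\begin{prop}[Limit Structure]\label{prop:limit}
Along this subsequence \eqref{eq:entropy} holds, and so do the following statements.
\begin{itemize}
\item[(i)] We have $\sum_{i\in C}s_i=u$. Moreover $y_i=u$ and $W_{ij}\to1$ for all $i,j\in C$.
\item[(ii)] There are $i_*$ with $y_{i_*}=\infty$ and $j_*\in B$ such that $\log W_{i_*j_*}=-(1+o(1))\log k$.
\end{itemize}
\end{prop}
\begin{proof}
\textbf{First step: Entropy estimate.} Let $m^k_{ij}=k^2\mu_i\mu_jW_{ij}$. Since $0\le H(p)-p\log(1/p)\le p$,
\[
k^2S(W)=\sum_{i,j}m^k_{ij}\log\frac1{W_{ij}}+O(1),\qquad m^k_{ij}\log\frac1{W_{ij}}\le m^k_{ij}\log(k^2\mu_i\mu_j)+1 .
\]
As $k\mu_i$ is bounded for $i\in U$, this gives
\begin{equation}\label{eq:terms}
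\limsup\frac{m^k_{ij}\log(1/W_{ij})}{\log k}\le
\begin{cases}2m_{ij}&\text{if }i,j\in B,\\ m_{ij}&\text{if exactly one of }i,j\text{ is in }B,\\ 0&\text{if }i,j\in U.\end{cases}
\end{equation}
The bounds in \eqref{eq:terms} add up to $2n$, where $n=m_{BB}+m_{UB}$. By Lemma \ref{lem:lower} we conclude $n\ge b$.

\textbf{Second step: The constraints.} Put $q=m_{UU}$. For $i\in B$ we have $1-(1-D_i)^k\sim kD_i$. Hence the two constraints become, in the limit,
\begin{equation}\label{eq:limcon}
\xi=2n-m_{BB}+q,\qquad\ell=n+\sum_{i\in U}s_i(1-e^{-y_i}).
\end{equation}
Let $W'$ be the graphon that agrees with $W$ on products of podes in $U$ and vanishes elsewhere. Its degrees, multiplied by $k$, have the finite limits
\[
y_i'=\sum_{j\in U}s_j\lim W_{ij}\le y_i,\qquad i\in U,
\]
and $k^2E(W')\to q=\sum_{i\in U}s_iy_i'$. We apply \eqref{eq:RW} to $W'$ with $r=\lfloor\lambda k\rfloor$, multiply by $k$ and pass to the limit. This yields
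\begin{equation}\label{eq:dilate}
\sum_{i\in U}s_i(1-e^{-\lambda y_i'})\ge\min\Big\{\frac{\lambda q}2,\ \sqrt q\,(1-e^{-\lambda\sqrt q})\Big\}\qquad\text{for all }\lambda>0 .
\end{equation}
Taking $\lambda=1$ we find $\ell\ge n+\min\{q/2,c(\sqrt q)\}$. Since $2\ell<\xi\le2n+q$, the minimum must be $c(\sqrt q)$. It follows that
\[
0<\phi(u)=\xi-2\ell\le q-2c(\sqrt q)=\phi(\sqrt q),
\]
and so $\sqrt q\ge u$. But then
\[
b\le n\le\ell-c(\sqrt q)\le\ell-c(u)=b .
\]
Thus $n=b$, which proves \eqref{eq:entropy}, and $q=u^2$. From \eqref{eq:ub}, \eqref{eq:limcon} and \eqref{eq:dilate} we further obtain
\begin{equation}\label{eq:equal}
m_{BB}=0,\qquad m_{UB}=b,\qquad\sum_{i\in C}s_i(1-e^{-y_i})=c(u),\qquad y_i=y_i'\ \text{ for }i\in C .
\end{equation}

\textbf{Third step: Rigidity.} As $c(u)<u^2/2$, the right-hand side of \eqref{eq:dilate} equals $u(1-e^{-\lambda u})$ for $\lambda$ near $1$. By \eqref{eq:equal} equality holds at $\lambda=1$, so the derivatives of both sides agree there. In terms of the probability weights $\pi_i=s_iy_i/u^2>0$, $i\in C$, these two identities read
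\[
\sum_{i\in C}\pi_i\frac{1-e^{-y_i}}{y_i}=\frac{1-e^{-u}}u,\qquad\sum_{i\in C}\pi_ie^{-y_i}=e^{-u}.
\]
Now $(1-e^{-y})/y=\int_0^1(e^{-y})^\theta\,d\theta$ is a strictly concave function of $e^{-y}$. We are therefore in the equality case of Jensen's inequality, and $y_i=u$ for all $i\in C$. Then $q=u^2$ gives $\sum_{i\in C}s_i=u$, and $y_i'=u$ forces $W_{ij}\to1$ for $i,j\in C$. This proves (i).

If $i\in U$ and $y_i<\infty$, then $\sum_{j\in B}m_{ij}=s_i(y_i-y_i')=0$ by \eqref{eq:equal}. Since $m_{UB}=b>0$, there are $i_*$ with $y_{i_*}=\infty$ and $j_*\in B$ such that $m_{i_*j_*}>0$. Finally, the bounds in \eqref{eq:terms} add up to the lower bound of Lemma \ref{lem:lower}, so each term converges to its bound. For the pair $(i_*,j_*)$ this is (ii).
\end{proof}

The values $0$, $u$ and $\infty$ all occur among the $y_i$, so there are at least three podes. To exclude further ones, which might be too small to be seen in the limit, we return to the variational equations.

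\subsection{Identification of the Podes}
Let $a_i$ be the value of the entropy variable on the $i$-th pode, and put $z_i=-a_i$ and $A=-\alpha$. Then \eqref{eq:EL} becomes
\begin{equation}\label{eq:ELW}
W_{ij}=\sigma(z_i+z_j),\qquad z_i=A-\beta(1-D_i)^{k-1}.
\end{equation}
Using $\omega(-z)=\omega(z)-z$, condition \eqref{eq:tie} says that
\begin{equation}\label{eq:tieW}
R_i=k\sum_j\mu_j\,\omega(z_i+z_j)+\beta(1-D_i)^{k-1}\big(1+(k-1)D_i\big)
\end{equation}
does not depend on $i$. We normalize by $N=\log k+|A|+\beta$. Along a further subsequence,
\[
\frac AN\to\bar A,\qquad\frac\beta N\to\bar\beta,\qquad\frac{\log k}N\to\Lambda,\qquad\frac{z_i}N\to\zeta(y_i),
\]
where $\zeta(y)=\bar A-\bar\beta e^{-y}$ is nondecreasing on $[0,\infty]$. Proposition \ref{prop:limit}(ii) implies
\begin{equation}\label{eq:hub}
\zeta(\infty)+\zeta(0)=-\Lambda .
\end{equation}

\begin{lemma}\label{lem:mult}
We have $\bar\beta>0$, $\Lambda>0$ and $\zeta(u)>0$. Every $y_i$ belongs to $\{0,u,\infty\}$, and $\liminf kD_i/\log k>0$ whenever $y_i=\infty$.
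\end{lemma}
\begin{proof}
We use the elementary bound $0\le\omega(z)-\sigma(z)z_+\le2\sigma(z)$. It allows us to replace the first term in \eqref{eq:tieW} by $k\sum_j\mu_jW_{ij}(z_i+z_j)_+$, with an error of at most $2kD_i$.

Let first $y_i<\infty$. After division by $N$, the terms with $j\in B$ tend to zero, because $kD_i$ is bounded and $\zeta(y_i)+\zeta(0)\le0$ by \eqref{eq:hub}. A term with $j\in U$ tends to $s_j(\zeta(y_i)+\zeta(y_j))_+$, since $W_{ij}\to1$ if the bracket is positive. With Proposition \ref{prop:limit}(i) we obtain
\begin{equation}\label{eq:Rlim}
\frac{R_i}N\to u\big(\zeta(y_i)+\zeta(u)\big)_++\bar\beta(1+y_i)e^{-y_i}.
\end{equation}
For $i\in B$ this limit is $\bar\beta$. Hence $R_i/N\to\bar\beta$ for every $i$.

If $\bar\beta=0$, then \eqref{eq:hub} and $\Lambda+|\bar A|+\bar\beta=1$ give $\zeta\equiv\bar A<0$. Then all $W_{ij}$ tend to zero, contrary to Proposition \ref{prop:limit}(i). So $\bar\beta>0$, and \eqref{eq:Rlim} for $i\in C$ yields
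\begin{equation}\label{eq:zetau}
2u\,\zeta(u)=\bar\beta\big(1-(1+u)e^{-u}\big)>0 .
\end{equation}
It follows that $2\bar A=\bar\beta c'(u)/u$, and by \eqref{eq:hub}
\[
\Lambda=\bar\beta-2\bar A=\bar\beta\,\frac{\phi'(u)}{2u}>0 .
\]
In particular $N$ is comparable to $\log k$.

For any $i$ with $y_i<\infty$ we now have $\zeta(y_i)+\zeta(0)<-\Lambda$. Thus $kW_{ij}\le ke^{z_i+z_j}\to0$ for $j\in B$, and so $y_i=\sum_{j\in C}s_j\lim W_{ij}$. This equals $u$ if $\zeta(y_i)+\zeta(u)>0$, and it equals $0$ if $\zeta(y_i)+\zeta(u)<0$. In the remaining case \eqref{eq:Rlim} gives $(1+y_i)e^{-y_i}=1$, that is $y_i=0$.

Finally let $y_i=\infty$. By \eqref{eq:hub}, $z_i+z_j<0$ for $j\in B$ and large $k$. The second term of \eqref{eq:tieW} is $o(N)$. Hence, by \eqref{eq:zetau},
\[
\frac{R_i}N\le u\big(\bar A+\zeta(u)\big)+\frac{2kD_i}N+o(1)=\bar\beta(1-e^{-u})+\frac{2kD_i}N+o(1).
\]
As $R_i/N\to\bar\beta$, we conclude $\liminf kD_i/N\ge\bar\beta e^{-u}/2$.
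\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
In view of Proposition \ref{prop:limit} and Lemma \ref{lem:mult}, it remains to show that two different podes $i,j$ cannot have the same limit $y=y_i=y_j$. Assume that they do, and put $F(z)=\sum_l\mu_l\sigma(z+z_l)$. By \eqref{eq:ELW}, $z_i$ and $z_j$ are distinct fixed points of the map $z\mapsto A-\beta(1-F(z))^{k-1}$. The mean value theorem gives a point $z$ between them with
\begin{equation}\label{eq:mvt}
\beta(k-1)(1-F(z))^{k-2}F'(z)=1 .
\end{equation}
Note that $z/N\to\zeta(y)$ and $\beta=O(\log k)$. We show that the left-hand side of \eqref{eq:mvt} tends to zero in each of the three cases.

If $y=\infty$, then $F(z)$ lies between $D_i$ and $D_j$. By Lemma \ref{lem:mult}, $v=(k-2)F(z)$ is at least a positive multiple of $\log k$. Since $F'\le F$, the left-hand side is at most $2\beta ve^{-v}\to0$.

If $y\in\{0,u\}$, we use $\sigma'(t)\le e^{-|t|}$ and the boundedness of $k\mu_l$ for $l\in U$ to obtain
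\[
kF'(z)\le\sum_{l\in B}ke^{z+z_l}+O(1)\sum_{l\in U}e^{-|z+z_l|}.
\]
In the first sum, $(z+z_l)/N\to\zeta(y)+\zeta(0)<-\Lambda$. In the second sum the limit of $(z+z_l)/N$ is at most $-\Lambda<0$ if $y=0$, and at least $2\zeta(u)>0$ if $y=u$. Therefore $kF'(z)=O(k^{-\gamma})$ for some $\gamma>0$, and again the left-hand side tends to zero.

This contradicts \eqref{eq:mvt}. So there is exactly one pode for each of the limits $0$, $u$ and $\infty$, and their measures behave as asserted.
\end{proof}

\section{Outlook: The Exact Number of Podes}\label{sec:outlook}
Let $M_k$ be the largest number of podes of a maximizer in the interior of the feasible region of the edge--$k$-star model. Theorems \ref{thm:five} and \ref{thm:three} show that $M_k\le5$ for all $k\ge2$, and that $M_k\ge3$ for all sufficiently large $k$. For such $k$ the model therefore has a tripodal region in addition to the bipodal one found in \cite{KRRS2}.

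We have not determined $M_k$ exactly, and in particular we do not know whether four or five podes ever occur. Lemma \ref{lem:sign} alone cannot decide this, since for four or five points the same computation gives only two positive directions. The threshold $k_0$ in Theorem \ref{thm:three} comes from a compactness argument and is not explicit, so the smallest $k$ with $M_k\ge3$ is also left open. Finally, our proof does not address the uniqueness of the tripodal maximizer, nor the order of the transitions by which it appears.

\begin{thebibliography}{99}

\bibitem{AK}
R.~Ahlswede and G.~O.~H. Katona.
\newblock Graphs with maximal number of adjacent pairs of edges.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 32:97--120, 1978.

\bibitem{BCLR}
D.~Balagu\'e, J.~A. Carrillo, T.~Laurent, and G.~Raoul.
\newblock Dimensionality of local minimizers of the interaction energy.
\newblock {\em Arch. Ration. Mech. Anal.}, 209:1055--1088, 2013.

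\bibitem{BBP}
J.~Berendsen, M.~Burger, and J.-F. Pietschmann.
\newblock On a cross-diffusion model for multiple species with nonlocal interaction and size exclusion.
\newblock {\em Nonlinear Anal.}, 159:10--39, 2017.

\bibitem{CFP}
J.~A. Carrillo, A.~Figalli, and F.~S. Patacchini.
\newblock Geometry of minimizers for the interaction energy with mildly repulsive potentials.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34:1299--1308, 2017.

\bibitem{CD}
S.~Chatterjee and P.~Diaconis.
\newblock Estimating and understanding exponential random graph models.
\newblock {\em Ann. Statist.}, 41:2428--2461, 2013.

\bibitem{CDS}
S.~Chatterjee, P.~Diaconis, and A.~Sly.
\newblock Random graphs with a given degree sequence.
\newblock {\em Ann. Appl. Probab.}, 21:1400--1435, 2011.

\bibitem{CV}
S.~Chatterjee and S.~R.~S. Varadhan.
\newblock The large deviation principle for the Erd\H{o}s--R\'enyi random graph.
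\newblock {\em European J. Combin.}, 32:1000--1017, 2011.

\bibitem{DS}
W.~DiCarlo and L.~Sadun.
\newblock Tripodal structure in undersaturated random graphs.
\newblock {\em arXiv:2508.16797}, 2025.

\bibitem{Karlin}
S.~Karlin.
\newblock {\em Total Positivity, Vol. I}.
\newblock Stanford University Press, 1968.

\bibitem{KRRS1}
R.~Kenyon, C.~Radin, K.~Ren, and L.~Sadun.
\newblock Multipodal structure and phase transitions in large constrained graphs.
\newblock {\em J. Stat. Phys.}, 168:233--258, 2017.

\bibitem{KRRS3}
R.~Kenyon, C.~Radin, K.~Ren, and L.~Sadun.
\newblock The phases of large networks with edge and triangle constraints.
\newblock {\em J. Phys. A}, 50:435001, 2017.

\bibitem{KRRS2}
R.~Kenyon, C.~Radin, K.~Ren, and L.~Sadun.
\newblock Bipodal structure in oversaturated random graphs.
\newblock {\em Int. Math. Res. Not.}, 2018(4):1009--1044, 2018.

\bibitem{Lovasz}
L.~Lov\'asz.
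\newblock {\em Large Networks and Graph Limits}.
\newblock American Mathematical Society, 2012.

\bibitem{NRS}
J.~Neeman, C.~Radin, and L.~Sadun.
\newblock Existence of a symmetric bipodal phase in the edge-triangle model.
\newblock {\em arXiv:2211.10498}, 2022.

\bibitem{RS1}
C.~Radin and L.~Sadun.
\newblock Phase transitions in a complex network.
\newblock {\em J. Phys. A}, 46:305002, 2013.

\bibitem{RS2}
C.~Radin and L.~Sadun.
\newblock Optimal graphons in the edge-2star model.
\newblock {\em arXiv:2305.00333}, 2023.

\bibitem{RW}
C.~Reiher and S.~Wagner.
\newblock Maximum star densities.
\newblock {\em Studia Sci. Math. Hungar.}, 55:238--259, 2018.

\end{thebibliography}

\end{document}
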